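\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\s{\mathfrak{s}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\ba{\boldsymbol{\alpha}}
\def\bb{\boldsymbol{\beta}}
\def\HFhat{\widehat{\mathit{HF}}}
\def\CFhat{\widehat{\mathit{CF}}}
\def\HFKhat{\widehat{\mathit{HFK}}}
\def\SFH{\mathit{SFH}}
\numberwithin{equation}{section}

\title{$L$-spaces and the $\tau$-invariants of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

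\begin{document}

\begin{abstract}
We study the concordance invariants $\tau_\alpha$ of knots in a rational homology sphere $Y$, which are indexed by the nonzero classes $\alpha\in\HFhat(Y)$. We show that every such $Y$ contains a nullhomotopic knot whose Alexander filtration induces a complete flag on $\HFhat(Y)$. It follows that $Y$ is an $L$-space if and only if every nullhomotopic knot has a single $\tau$-invariant in each spin$^c$ structure. If $Y$ is not an $L$-space, then the differences between these invariants are unbounded. The proof uses generic weights on the regions of a Heegaard diagram to build a knot which places the generators of the diagram in distinct Alexander gradings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The invariant $\tau$ of Ozsv\'ath--Szab\'o \cite{OS4ball} and Rasmussen \cite{Rasmussen} records the level at which the generator of $\HFhat(S^3)$ appears in the filtration defined by a knot. In other three-manifolds there are more Floer classes, and hence more invariants of this kind. These have been used to bound the classical invariants of Legendrian knots \cite{HeddenContact}, to study concordance in lens spaces and other rational homology spheres \cite{Celoria, Raoux}, and to prove adjunction inequalities for surfaces with boundary \cite{HeddenRaoux}.

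In this paper, we determine how many different values these invariants can take. Let $K$ be a nullhomologous knot in a rational homology sphere $Y$. The Alexander filtration of $K$ induces an increasing filtration
\[
\cdots\subset I_{s-1}(K)\subset I_s(K)\subset\cdots\subset\HFhat(Y).
\]
For a nonzero class $\alpha$, the invariant $\tau_\alpha(K)$ of \cite{HeddenContact, HeddenRaoux} is the least $s$ with $\alpha\in I_s(K)$. Writing $\ell=\dim\HFhat(Y)$, we list the resulting values with multiplicity by setting
\[
\tau_k(K)=\min\{s \mid \dim I_s(K)\geq k\},\qquad 1\leq k\leq \ell.
\]

If $Y$ is an $L$-space, then each summand $\HFhat(Y,\s)$ contains exactly one nonzero class, so a knot has one $\tau$-invariant for each spin$^c$ structure. It is natural to ask whether this property characterizes $L$-spaces. The difficulty is that a large Floer group need not be visible to a given knot: for a knot contained in a ball, all of the $\tau_\alpha$ agree. Knots whose $\tau$-invariants differ within a single spin$^c$ structure have been found by computations in particular manifolds \cite{HomLevineLidman, HeddenRaoux}; see also \cite{HomStoffregenZhou}, where related invariants are shown to be unbounded as the manifold varies. To our knowledge, the question for a general $Y$ has remained open. We answer it by showing that the number of distinct values can always be made as large as the dimension allows:

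\begin{theorem}\label{thm:main}
Let $Y$ be a rational homology sphere, let $\gamma$ lie in the commutator subgroup of $\pi_1(Y)$, and let $N\geq 2$. Then there is a knot $K\subset Y$ freely homotopic to $\gamma$ such that
\[
\tau_1(K)<\tau_2(K)<\cdots<\tau_\ell(K).
\]
Moreover, $\tau_{k+2}(K)-\tau_k(K)\geq N$ for $1\leq k\leq \ell-2$.
\end{theorem}

\noindent
In particular, $\dim\HFhat(Y,\s)$ is the largest number of values taken by $\tau_\alpha(K)$ on $\HFhat(Y,\s)-\{0\}$, as $K$ ranges over nullhomotopic knots. We also obtain the desired characterization:

\begin{corollary}\label{cor:lspace}
For a rational homology sphere $Y$, the following are equivalent:
\begin{enumerate}
\item $Y$ is an $L$-space.
\item For every nullhomologous knot $K$ and every $\s$, the invariant $\tau_\alpha(K)$ is independent of the nonzero class $\alpha\in\HFhat(Y,\s)$.
\item There is a constant $C$ such that $|\tau_\alpha(K)-\tau_\beta(K)|\leq C$ for every nullhomotopic knot $K$, every $\s$, and all nonzero $\alpha,\beta\in\HFhat(Y,\s)$.
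\end{enumerate}
\end{corollary}

We do not compute any of the $\tau_k(K)$. Instead, we show that knot Floer homology can be made too small for two of them to coincide. Call a set of integers \emph{$N$-sparse} if any three of its elements $e_1<e_2<e_3$ satisfy $e_3-e_1\geq N$. Theorem~\ref{thm:main} is a consequence of the following:

\begin{theorem}\label{thm:sparse}
Let $Y$, $\gamma$, and $N$ be as in Theorem~\ref{thm:main}. Then there is a knot $K\subset Y$ freely homotopic to $\gamma$ such that
\[
\dim\HFKhat(K,s)\leq 1\quad\text{for all } s\geq\tau_1(K),
\]
and such that the set of $s\geq\tau_1(K)$ with $\HFKhat(K,s)\neq0$ is $N$-sparse.
\end{theorem}

The knot $K$ is constructed from a Heegaard diagram for $Y$. We pass a large, generic number of parallel strands through each region, join these into a knot, and add many full twists involving all of the strands. The numbers of strands play the role of areas. The underlying idea is familiar from spectral invariants in symplectic Floer theory, where generic data give distinct generators distinct actions. Our treatment of the twists is modeled on the winding arguments of Ozsv\'ath--Szab\'o \cite{OSknots} and Hedden \cite{HeddenCabling}. For other results on knots under many twists, see \cite{LambertCole, BakerMotegi}.

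\subsection{Topological applications}

We record two further consequences. The first shows that the invariants attached to different gradings are different functions of the knot.

\begin{proposition}\label{prop:gradings}
Every rational homology sphere $Y$ contains a nullhomotopic knot $K$ with the following property. If $\alpha$ and $\beta$ are nonzero homogeneous classes in $\HFhat(Y)$ which differ in spin$^c$ structure or in Maslov grading, then $\tau_\alpha(K)\neq\tau_\beta(K)$.
\end{proposition}

The second concerns concordance modulo local knotting, as studied in \cite{Celoria, FNOP}.

\begin{proposition}\label{prop:distance}
Let $Y$ be a rational homology sphere with $\dim\HFhat(Y)\geq3$, and let $K_0\subset Y$ be a nullhomologous knot. For each $g$, there is a knot $K$ homotopic to $K_0$ such that, for every knot $T\subset S^3$, every smooth connected oriented cobordism in $Y\times[0,1]$ from $K$ to $K_0\#T$ has genus at least $g$.
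\end{proposition}

\begin{remark}
Theorem~\ref{thm:main} does not assert that every difference $\tau_{k+1}-\tau_k$ is large. In our construction, each generator of the Heegaard diagram contributes pairs of adjacent Alexander gradings, and we do not rule out that both members of a pair occur among the $\tau_k$.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:background} collects the results that we need from knot Floer and sutured Floer homology. Section~\ref{sec:overview} gives an example and fixes the geometric setup. In Section~\ref{sec:weights}, we choose the weights and construct a knot $J$ together with an axis. We compute the extremal Floer homology of this two-component link in Section~\ref{sec:extremal}, and we study twisting about the axis in Section~\ref{sec:twisting}. The results stated above are proved in Section~\ref{sec:applications}.

\section{Background on Floer homology}\label{sec:background}

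We work over $\F=\Z/2\Z$. Throughout, $Y$ is an oriented rational homology sphere and knots are oriented. We assume familiarity with \cite{OSknots} and \cite{JuhaszSFH}.

\subsection{Knot Floer homology}
A nullhomologous knot $K\subset Y$ determines a filtration $\cF_s(K)$ of $\CFhat(Y)$, compatible with the splittings by spin$^c$ structure and Maslov grading. The subspace $I_s(K)$ is the image of $H_*(\cF_s(K))$ in $\HFhat(Y)$. We write
\[
\HFKhat(K,s)=H_*(\cF_s(K)/\cF_{s-1}(K)),
\]
always summing over all spin$^c$ structures on $Y$. Conjugation symmetry \cite{OSknots} gives
\begin{equation}\label{eq:symmetry}
\dim\HFKhat(K,s)=\dim\HFKhat(K,-s).
\end{equation}
The cokernel of $H_*(\cF_{s-1})\to H_*(\cF_s)$ injects into $\HFKhat(K,s)$ and surjects onto $I_s/I_{s-1}$. Hence
\begin{equation}\label{eq:multiplicity}
\#\{k\mid\tau_k(K)=s\}=\dim I_s(K)/I_{s-1}(K)\leq\dim\HFKhat(K,s).
\end{equation}

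\begin{proposition}\label{prop:tau}
The invariants $\tau_k$ have the following properties:
\begin{enumerate}
\item If nullhomologous knots $K_0$ and $K_1$ cobound a smooth connected oriented surface of genus $g$ in $Y\times[0,1]$, then $|\tau_k(K_0)-\tau_k(K_1)|\leq g$.
\item If $T$ is a knot in $S^3$, then $\tau_k(K\#T)=\tau_k(K)+\tau(T)$.
\end{enumerate}
\end{proposition}

\noindent
The first statement is the relative adjunction inequality of Hedden--Raoux \cite[Theorem 1]{HeddenRaoux}, applied in both directions to the product cobordism. The second follows from the filtered K\"unneth formula \cite[Theorem 7.1]{OSknots}. We also use that $\tau(T_{p,q})=(p-1)(q-1)/2$ for positive torus knots \cite{OS4ball}.

\subsection{Sutured Floer homology}
We describe a balanced sutured manifold $(M,\Gamma)$ by a closed surface $\Sigma$ with attaching curves $\ba$ and $\bb$ and a set of marked points, one for each suture. Deleting small disks about the marked points gives a diagram in the sense of \cite{JuhaszSFH}. A \emph{region} is a component of $\Sigma-\ba-\bb$.

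Given generators $\x$ and $\y$, join $\x$ to $\y$ along $\ba$ and return along $\bb$. The resulting cycle defines a class $\epsilon(\x,\y)\in H_1(M)$. These classes give a relative $H_1(M)$-grading, which is preserved by the differential. Each generator also has a sign, given by its local intersection number.

For a vector space graded by a free abelian group $H$, the Poincar\'e polynomial and the Euler characteristic are elements of $\Z[H]$. We write $\doteq$ for equality up to multiplication by $\pm H$, and $\leq$ for inequality of all coefficients. We need the following case of Juh\'asz's decomposition theorem and adjunction inequality:

\begin{theorem}[{\cite[Theorem 1.3, Lemma 3.10]{JuhaszDecomp}, \cite[Theorem 4.1, Proposition 5.4]{JuhaszPolytope}}]\label{thm:decomposition}
Let $(X,\Gamma)$ be a balanced sutured manifold whose boundary consists of tori with essential sutures. Let $S$ be a connected decomposing surface with nonempty boundary. Assume that in each annulus of $R(\Gamma)$, the closed components of $\partial S$ are coherently oriented cores. Let $(X',\Gamma')$ be the result of decomposing along $S$, and suppose that $\SFH(X',\Gamma')\neq0$.

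Give $\SFH(X,\Gamma)$ the relative $\Z$-grading defined by intersection with $S$. Then $\SFH(X',\Gamma')$ is isomorphic to the summand of $\SFH(X,\Gamma)$ at one end of its support. The isomorphism respects relative gradings under the map $H_1(X')\to H_1(X)$. Replacing $S$ by $-S$ gives the corresponding statement for the other end.
\end{theorem}

We also need the Euler characteristic, together with McMullen's bound on the Alexander polynomial:

\begin{theorem}[{\cite{FJR}, \cite[Theorem 1.1]{McMullen}}]\label{thm:euler}
Let $X$ be a compact oriented three-manifold with $b_1(X)=2$ whose boundary consists of two tori. Set $H=H_1(X)/\mathrm{torsion}$, and let $\Delta\in\Z[H]$ be the Alexander polynomial of $X$.
\begin{enumerate}
\item If $\Gamma$ consists of two essential sutures on each torus, with classes $r_1^{\pm1}$ and $r_2^{\pm1}$ in $H$, then
\[
\chi(\SFH(X,\Gamma))\doteq(1-r_1)(1-r_2)\Delta.
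\]
\item If $S\subset X$ is a connected, oriented, properly embedded surface with $\chi(S)\leq0$, then the breadth of $\Delta$ in the grading defined by intersection with $S$ is at most $-\chi(S)$.
\end{enumerate}
\end{theorem}

\section{Overview and preliminary notions}\label{sec:overview}

\subsection{An example}
The behavior that we wish to reproduce is already present for torus knots.

\begin{example}\label{ex:torus}
The knot $T_{p,pn+1}$ is obtained by adding $n$ full twists to a closed $p$-braid. Its Alexander polynomial is
\[
\frac{(1-t)(1-t^{p(pn+1)})}{(1-t^p)(1-t^{pn+1})},
\]
which agrees through degree $pn$ with
\[
(1-t)(1+t^p+t^{2p}+\cdots).
\]
Each monomial corresponds to one generator of $\HFKhat$. Thus, near either end, knot Floer homology consists of two adjacent generators, repeated with period $p$.
\end{example}

We think of Example~\ref{ex:torus} as coming from a diagram for $S^3$ with one generator. For a general diagram, we will show that each generator contributes at most one such periodic family. The offset of the family depends linearly on the numbers of strands passing through the regions, so a generic choice keeps the families apart. We have no control over the middle Alexander gradings. However, the twists move all of the $\tau_k$ out of the middle range.

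\subsection{String links}
Fix an unknot $\zeta$ contained in a ball in $Y$. Its exterior is $(D^2\times\R/2\Z)\#Y$, where we take the connected sum in the interior of $D^2\times[0,1]$. Set
\[
V=(D^2\times[0,1])\#Y\subset Y.
\]
The complement of $V$ is a ball, which we use as the basepoint for $\pi_1(Y)$.

\begin{definition}
A \emph{string link} is a collection $T$ of disjoint properly embedded arcs in $V$, each running from $D^2\times\{0\}$ to $D^2\times\{1\}$. Each strand determines an element of $\pi_1(Y)$. We write $M(T)$ for the exterior of $T$ in $V$, with one suture on $\partial D^2\times[0,1]$ and one meridional suture on each strand.
\end{definition}

If $T$ has $m$ strands, then $M(T)$ is a balanced sutured manifold whose surfaces $R_\pm$ are disks with $m$ holes. A diagram for $M(T)$ is therefore an ordinary Heegaard diagram $(\Sigma,\ba,\bb)$ for $Y$, with marked points $z_0,z_1,\ldots,z_m$. Here $z_0$ corresponds to $\partial D^2\times[0,1]$, and $z_i$ corresponds to the $i$th strand for $i\geq1$. Adding a marked point in any region has the effect of adding a strand to $T$.

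\section{Weighted diagrams and their properties}\label{sec:weights}

For the rest of the paper, fix $Y$, $\gamma$, and $N\geq2$ as in Theorem~\ref{thm:main}.

\subsection{Separating the generators}

\begin{lemma}\label{lem:stringlink}
There is a string link $T$ with a diagram $(\Sigma,\ba,\bb,z_0,\ldots,z_m)$ such that:
\begin{enumerate}
\item the classes $g_1,\ldots,g_m$ of the strands generate $\pi_1(Y)$ as a monoid; and,
\item every region contains at least one of $z_1,\ldots,z_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with a string link whose strands represent a finite generating set closed under inversion. Choose any diagram for its exterior, and add a new marked point to each region.
\end{proof}

Fix such a diagram. Let $\mu_i$ be the boundary of a small disk in $\Sigma$ about $z_i$. Since $Y$ is a rational homology sphere, the curves in $\ba$ and $\bb$ form a basis for $H_1(\Sigma;\Q)$. Hence $\mu_1,\ldots,\mu_m$ form a basis for $H_1(M(T);\Q)$. For generators $\x$ and $\y$, define $v(\x,\y)\in\Q^m$ by
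\[
\epsilon(\x,\y)=\sum_{i=1}^m v_i(\x,\y)\,\mu_i.
\]

\begin{lemma}\label{lem:nonconstant}
If $\x\neq\y$, then $v(\x,\y)$ is not a multiple of $(1,\ldots,1)$.
\end{lemma}

\begin{proof}
After adding rational multiples of the attaching curves, the cycle defining $\epsilon(\x,\y)$ bounds a rational linear combination $\cD$ of regions. Subtracting a multiple of $\Sigma$, we may assume that $\cD$ has multiplicity zero at $z_0$. Deleting the disks about the marked points then shows that $v_i(\x,\y)$ is the multiplicity of $\cD$ at $z_i$.

Suppose that these multiplicities are all equal. By Lemma~\ref{lem:stringlink}(2), $\cD$ is then a multiple of $\Sigma$, so $\partial\cD=0$. This is impossible, since the part of $\partial\cD$ lying on $\ba$ has boundary $\y-\x\neq0$.
\end{proof}

\subsection{Choosing the weights}
A \emph{positive word} is a word in the letters $g_1,\ldots,g_m$ without inverses. Its \emph{weight vector} $c\in\Z_{\geq0}^m$ records the number of times each letter occurs.

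\begin{lemma}\label{lem:word}
There is a positive word representing $\gamma$, of length $p\geq N$, whose weight vector $c$ has positive entries and satisfies
\begin{equation}\label{eq:separation}
\operatorname{dist}\big(v(\x,\y)\cdot c,\;p\Z\big)\geq N\quad\text{for all }\x\neq\y.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of weight vectors of positive words which represent the identity. This is closed under addition. We first show that it spans $\Q^m$.

Let $q=|H_1(Y)|$ and fix $i$. We may write $g_i^{-q}=\prod_j a_jb_ja_j^{-1}b_j^{-1}$ in $\pi_1(Y)$. By Lemma~\ref{lem:stringlink}(1), there are positive words $A_j,B_j,A_j',B_j'$ representing $a_j,b_j,a_j^{-1},b_j^{-1}$. Both
\[
g_i^{q}\prod_jA_jB_jA_j'B_j'\qquad\text{and}\qquad\prod_jA_jA_j'B_jB_j'
\]
represent the identity. Their weight vectors differ by $q$ times the $i$th standard basis vector, which proves the claim.

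Now choose $m$ linearly independent elements of $\Lambda$. Their combinations with positive integer coefficients have positive entries. After rescaling, these combinations are dense in a nonempty open subset of the simplex
\[
\{\theta\in\R_{\geq0}^m\mid\theta_1+\cdots+\theta_m=1\}.
\]
For $\x\neq\y$, the function $\theta\mapsto v(\x,\y)\cdot\theta$ is bounded on the simplex, and it is nonconstant by Lemma~\ref{lem:nonconstant}. It thus takes integer values only along finitely many hyperplanes. There are finitely many pairs of generators, so we can find $c^0\in\Lambda$, with positive entries of sum $p^0$, such that
\[
v(\x,\y)\cdot c^0/p^0\notin\Z\quad\text{for all }\x\neq\y.
\]

Let $W_0$ be a positive word with weight vector $c^0$ representing the identity, and let $W_1$ be a positive word representing $\gamma$. Consider the word $W_0^jW_1$, with weight vector $c$ and length $p$. As $j\to\infty$, we have $p\to\infty$ and $c/p\to c^0/p^0$. Hence \eqref{eq:separation} holds for all sufficiently large $j$.
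\end{proof}

\begin{definition}\label{def:J}
Fix a word as in Lemma~\ref{lem:word}. For each $i\geq1$, replace $z_i$ by $c_i$ nearby marked points. This gives a diagram for a string link $T'$ with $p$ strands, consisting of $c_i$ parallel copies of the $i$th strand of $T$. Match these copies with the occurrences of $g_i$ in the word. Choose a braid in $D^2\times[1,2]$ which joins the end of each strand of $T'$ to the beginning of the strand matched with the cyclically next letter. We denote the resulting knot by $J$. For $n\geq1$, let $J_n$ be obtained by adding $n$ positive full twists to the braid.
\end{definition}

The braid lies in the ball complementary to $V$. Thus $J$ and all of the $J_n$ are freely homotopic to $\gamma$, and in particular are nullhomologous. Note that $J_n$ is the image of $J$ under $(-1/n)$-surgery on $\zeta$.

\section{Extremal Floer homology}\label{sec:extremal}

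Let $X$ be the exterior of $J\cup\zeta$. Both components are nullhomologous, so $H=H_1(X)/\mathrm{torsion}$ is freely generated by the meridians $t$ of $J$ and $u$ of $\zeta$. We write $H$ multiplicatively and orient $\zeta$ so that its Seifert longitude has class
\[
\lambda=t^p.
\]
For a slope $r$ on the boundary torus of $\zeta$, let $\Gamma_r$ consist of two sutures of slope $r$, together with two meridians of $J$. Let $\cP_u(t,u)$ and $\cP_\lambda(t,u)$ be the Poincar\'e polynomials of $\SFH(X,\Gamma_u)$ and $\SFH(X,\Gamma_\lambda)$. For the moment, these are defined up to multiplication by elements of $H$.

\begin{definition}
A Laurent polynomial $f(t)$ is \emph{separated} if $f=t^{a_1}+\cdots+t^{a_j}$, where $j\geq1$ and $\operatorname{dist}(a_i-a_{i'},p\Z)\geq N$ whenever $i\neq i'$.
\end{definition}

\noindent
Since $p\geq N\geq2$, if $f$ is separated, then the $2j$ exponents of $(1+t)f$ are distinct modulo $p$.

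\begin{lemma}\label{lem:extremal}
The coefficients of the highest and lowest powers of $u$ in $\cP_u$ each have the form $(1+t)f$ with $f$ separated. The coefficients of the highest and lowest powers of $u$ in $\cP_\lambda$ each have the form $(1+t)(1+t^p)f$ with $f$ separated.
\end{lemma}

\begin{proof}
Let $S=X\cap(D^2\times\{0\})$. This is a disk with $p$ holes, and intersection with $S$ measures the exponent of $u$. Its boundary consists of a longitude of $\zeta$ and $p$ coherently oriented meridians of $J$. Arrange that these meridians lie in $R_+$. For $\Gamma_u$, let the longitude cross each suture on $\zeta$ once; for $\Gamma_\lambda$, place it in $R_+$. Then $S$ and $-S$ satisfy the boundary conditions of Theorem~\ref{thm:decomposition}.

Cutting $X$ along $S$ gives the union of $M(T')$ and the exterior of a braid. The latter is a product, so the result is homeomorphic to $M(T')$. The boundary torus of $J$ is cut into $p$ annuli. The annulus containing the two original sutures carries three parallel sutures after the decomposition, and each of the others carries one. The annulus coming from $\zeta$ carries one suture in the case of $\Gamma_u$ and three in the case of $\Gamma_\lambda$. Thus we obtain $M(T')$ with the suture on one strand tripled and, for $\Gamma_\lambda$, with the suture corresponding to $z_0$ tripled as well.

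To triple a suture in a diagram, replace its marked point by three nearby marked points. Then add a small $\alpha$-circle around the first and second, and a small $\beta$-circle around the second and third. The new circles meet each other twice and meet no other curves. Each generator is thereby replaced by two generators, whose gradings differ by the class of the suture. In our situation, this class maps to $t^{\pm1}$ for a strand and to $t^{\pm p}$ for $z_0$.

The diagrams for $M(T)$ and $M(T')$ have the same generators. The domain $\cD$ in the proof of Lemma~\ref{lem:nonconstant} has multiplicity $v_i(\x,\y)$ at each of the $c_i$ points replacing $z_i$. Hence $\epsilon(\x,\y)\in H_1(M(T'))$ maps to $t^{\pm v(\x,\y)\cdot c}$ in $H$. By \eqref{eq:separation}, the $H$-gradings of these generators are recorded by a separated polynomial $f$. (There is at least one generator, as $\HFhat(Y)\neq0$.)

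The generators for the decomposed manifolds are therefore recorded by $(1+t)f$ and $(1+t)(1+t^p)f$, respectively. In each case they lie in distinct gradings, so the differential vanishes. Theorem~\ref{thm:decomposition} now gives the claim at one end. Decomposing along $-S$ gives the same sutured manifolds with $R_+$ and $R_-$ interchanged. This interchanges $\ba$ and $\bb$ and reverses $\Sigma$, so the same argument applies at the other end.
\end{proof}

By Lemma~\ref{lem:extremal}, each nonzero graded piece at the highest or lowest power of $u$ is one-dimensional, and so contributes to the Euler characteristic. In particular, the Alexander polynomial $\Delta$ of $X$ is nonzero. Choose a representative of $\Delta$ whose lowest power of $u$ is $u^0$, and let $u^L$ be the highest. Theorem~\ref{thm:euler}(2) gives
\begin{equation}\label{eq:L}
0\leq L\leq p-1.
\end{equation}

\begin{definition}\label{def:normalization}
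Using Theorem~\ref{thm:euler}(1), we fix absolute $H$-gradings by requiring
\begin{align*}
\chi(\SFH(X,\Gamma_u))&=\pm(1-u)(1-t)\Delta,\\
\chi(\SFH(X,\Gamma_\lambda))&=\pm(1-\lambda)(1-t)\Delta.
\end{align*}
With this normalization, the lowest and highest powers of $u$ in $\cP_u$ are $u^0$ and $u^{L+1}$, while those in $\cP_\lambda$ are $u^0$ and $u^L$.
\end{definition}

\section{Twisting about the axis}\label{sec:twisting}

We now establish two estimates for $J_n$. The first bounds its knot Floer homology in terms of the polynomials of Section~\ref{sec:extremal}.

\begin{proposition}\label{prop:twisting}
For each $n\geq1$, there is an integer $\kappa$ such that
\[
2\sum_s\dim\HFKhat(J_n,s)\,t^{s+\kappa}\ \leq\ Q_n(t),
\]
where
\[
Q_n(t)=\cP_u(t,t^{np})+(1+t^p+\cdots+t^{(n-1)p})\,\cP_\lambda(t,t^{np}).
\]
\end{proposition}

\begin{proof}
We construct a diagram for $J_n$, filter its chain complex, and then determine the gradings of the pieces.

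\medskip
\noindent\textit{Step 1: The diagram.}
Choose an admissible diagram
\[
(\Sigma',\ba',\bb'\cup\{\beta_u\},w,z,w',z')
\]
for the link $J\cup\zeta$, as in \cite{OSlinks}. Here $w$ and $z$ represent $J$, while $w'$ and $z'$ represent $\zeta$. After stabilizing, we may assume that $\beta_u$ is a meridian of $\zeta$, and that $w'$ and $z'$ lie on its two sides in a small disk $O$ disjoint from $\ba'$ and $\bb'$. Represent the Seifert longitude of $\zeta$ by a curve $\beta_\lambda$ which is disjoint from $\bb'$ and meets $\beta_u$ once, at the center of $O$.

Replacing $\beta_u$ by a curve of slope $r$ in a neighborhood of $\beta_u\cup\beta_\lambda$ performs $r$-surgery on $\zeta$. If we place $w'$ and $z'$ at the ends of a short arc $\delta\subset O$ crossing the new curve once, then they represent the core of the surgery. We thus obtain a diagram for $(X,\Gamma_r)$. The core can be pushed off $\Sigma'$ by an isotopy supported near $\delta$. Consequently, the class in $H$ of a cycle in $\Sigma'-(\delta\cup\{w,z\})$ can be computed by viewing $\Sigma'$ as a surface in the exterior of $\zeta$, independently of $r$.

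Take $\beta_u$ and $n$ close parallel copies of $\beta_\lambda$. Resolve their intersections near the center of $O$ to obtain a curve $\beta_n$ of class $u\lambda^{-n}$. Outside $O$, this curve consists of an arc $b_0\subset\beta_u$ and arcs $b_1,\ldots,b_n$ parallel to $\beta_\lambda$, traversed in this order. Let $\delta$ cross the arc in $O$ which joins $b_n$ to $b_0$. The generators of the resulting diagram fall into sets $G_0,\ldots,G_n$, according to which arc $b_k$ they occupy.

\medskip
\noindent\textit{Step 2: The filtration.}
Forget $z'$, and let $C_n$ be the complex counting disks which avoid $w$, $z$, and $w'$. The diagram now represents $J_n\subset Y$ with one additional free basepoint. Hence
\begin{equation}\label{eq:free}
H_*(C_n)\cong\HFKhat(J_n)\otimes\F^2,
\end{equation}
where $\F^2$ lies in a single Alexander grading; see \cite[Proposition 9.15]{JuhaszSFH} and \cite[Proposition 7.1]{OSlinks}. The relative Alexander grading on $C_n$ is obtained from the relative $H$-grading by substituting $u=\lambda^n=t^{np}$.

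Since $b_1(Y)=0$, the periodic domains avoiding $w$, $z$, and $w'$ are the multiples of $A-B$, where $A$ and $B$ are the components of $\Sigma'-\ba'$ and $\Sigma'-\bb'$ containing $O$. These are also the periodic domains for each four-pointed diagram of Step 1. All of the diagrams in question are therefore admissible.

The domain $A-B$ vanishes on $O$. Thus the sum of the multiplicities of a domain over the components of $O-\beta_n$ defines a relative filtration on each spin$^c$ summand of $C_n$. The associated graded differential counts the disks whose domains vanish on $O$. The boundary of such a domain does not pass through $O$, so this differential preserves the span of each $G_k$.

Complete $b_k$ by an arc in $O$ to recover $\beta_u$ (if $k=0$) or a copy of $\beta_\lambda$ (if $k\geq1$). This gives a diagram for $(X,\Gamma_u)$ or $(X,\Gamma_\lambda)$ whose set of generators is $G_k$. Its differential counts exactly the same domains as the associated graded differential on $G_k$. The counts also agree. Indeed, for almost complex structures close to the symmetric product structure, Gromov compactness shows that holomorphic representatives of these finitely many domains stay away from the smaller disk in which the curves were altered. The boundary conditions for these representatives are then identical in the two diagrams.

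We conclude that the associated graded complex of $C_n$ has homology
\begin{equation}\label{eq:pieces}
\SFH(X,\Gamma_u)\oplus\SFH(X,\Gamma_\lambda)^{\oplus n}.
\end{equation}
In each Alexander grading, the dimension of \eqref{eq:free} is at most that of \eqref{eq:pieces}.

\medskip
\noindent\textit{Step 3: The gradings.}
We compute relative $H$-gradings using paths in $\beta_n-\delta$. Within each $G_k$, they agree with those of the corresponding summand in \eqref{eq:pieces}. For $1\leq k<n$, a generator in $G_k$ and its copy in $G_{k+1}$ are joined by a cycle parallel to $\beta_\lambda$, with the same orientation for every $k$.

Normalize the $H$-grading so that on $G_0$ it agrees with Definition~\ref{def:normalization}. Then, for some $h\in H$, the $n$ copies of $\SFH(X,\Gamma_\lambda)$ are shifted by
\[
h,\ h\lambda,\ \ldots,\ h\lambda^{n-1}.
\]
The arcs $b_1,\ldots,b_n$ are coherently oriented, so corresponding generators in these copies have the same sign. Summing over all generators and applying Theorem~\ref{thm:euler}(1) to the slope $u\lambda^{-n}$, we obtain
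\[
\big((1-u)\pm h(1-\lambda^n)\big)(1-t)\Delta\ \doteq\ (1-u\lambda^{-n})(1-t)\Delta.
\]
We may cancel $(1-t)\Delta$, since it is nonzero. Two of the four remaining monomials on the left must then cancel each other, and the other two must have ratio $(u\lambda^{-n})^{\pm1}$.

The possibilities $h=\lambda^{-n}$ and $h=u$ leave monomials with ratio $(u\lambda^n)^{\pm1}$, and so do not occur. Thus $h=1$ or $h=u\lambda^{-n}$. In either case, $h$ becomes $1$ under the substitution $u=\lambda^n$. The Poincar\'e polynomial of \eqref{eq:pieces} in the Alexander grading is therefore $Q_n(t)$, up to an overall shift. This completes the proof.
\end{proof}

The second estimate locates the $\tau$-invariants. Its proof is a standard band argument; compare \cite{VanCott}.

\begin{lemma}\label{lem:taugrowth}
For all $k$ and $n$, we have
\[
\left|\tau_k(J_n)-\tau_k(J)-\frac{np(p-1)}{2}\right|\leq p.
\]
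\end{lemma}

\begin{proof}
Attach one band to each of the $p$ strands, joining a point just before the $n$ full twists to a point just after them. This changes $J_n$ into the split union of $J$ and a local torus link $T_{p,pn}$. A further $p-1$ bands change this link into $T_{p,pn+1}$, and one more band forms the connected sum with $J$. We have constructed a connected cobordism from $J_n$ to $J\#T_{p,pn+1}$ with $2p$ saddles, and hence of genus $p$. Now apply Proposition~\ref{prop:tau}, using $\tau(T_{p,pn+1})=np(p-1)/2$.
\end{proof}

\section{Applications}\label{sec:applications}

We are now ready to prove the results of Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We show that $K=J_n$ has the desired properties for $n$ sufficiently large. Choose $R$ so that every exponent of $t$ in $\cP_u$ and $\cP_\lambda$ lies in $[-R,R]$. Note that $R$ does not depend on $n$. Consider the interval
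\[
\mathcal{I}_n=[\,np-R,\ np(p-1)+R\,].
\]

We first examine $Q_n$ outside $\mathcal{I}_n$. A term of $\cP_u$ or $\cP_\lambda$ with a positive power of $u$ contributes to $Q_n$ only in degrees at least $np-R$. By Definition~\ref{def:normalization} and \eqref{eq:L}, a term which does not have the highest power of $u$ in its polynomial contributes only in degrees at most
\[
Lnp+R\leq np(p-1)+R.
\]
Thus only the lowest powers of $u$ contribute to the left of $\mathcal{I}_n$, and only the highest powers contribute to the right. By Lemma~\ref{lem:extremal}, on each side of $\mathcal{I}_n$ the polynomial $Q_n$ agrees with an expression
\begin{equation}\label{eq:ends}
(1+t)f+(1+t)(1+2t^p+\cdots+2t^{(n-1)p}+t^{np})f',
\end{equation}
where $f$ and $f'$ are separated.

The coefficients of the first summand in \eqref{eq:ends} are at most one, and those of the second are at most two. Let $\kappa$ be as in Proposition~\ref{prop:twisting}. If $s+\kappa\notin\mathcal{I}_n$, it follows that $2\dim\HFKhat(J_n,s)\leq3$, and hence
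\[
\dim\HFKhat(J_n,s)\leq1.
\]
Moreover, if this group is nonzero, then the second summand of \eqref{eq:ends} must contribute in degree $s+\kappa$. In that case $s+\kappa\in Z\cup(Z+1)$, where $Z$ is the set of integers congruent modulo $p$ to an exponent of $f'$. Distinct elements of $Z$ differ by at least $N$. Among any three elements of $Z\cup(Z+1)$, two lie in the same translate of $Z$, so this set is $N$-sparse. To summarize: on each side of $\mathcal{I}_n-\kappa$, the groups $\HFKhat(J_n,s)$ have dimension at most one and $N$-sparse support.

Now set $C=p+|\tau_1(J)|$, and consider the two rays
\[
\mathcal{R}_\pm=\{s\in\Z\mid\pm s\geq np(p-1)/2-C\}.
\]
By Lemma~\ref{lem:taugrowth}, $\mathcal{R}_+$ contains every $s\geq\tau_1(J_n)$. Choose $n$ so that $np>2(R+C)$. The distance between the rays is then
\[
np(p-1)-2C>np(p-2)+2R,
\]
and the right-hand side is the length of $\mathcal{I}_n$. Therefore, whatever the value of $\kappa$, at least one of the rays lies entirely on one side of $\mathcal{I}_n-\kappa$. On that ray, the groups $\HFKhat(J_n,s)$ have dimension at most one and $N$-sparse support. By the symmetry \eqref{eq:symmetry}, the same is true on both rays, and in particular on $\mathcal{R}_+$.
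\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the knot of Theorem~\ref{thm:sparse}. By \eqref{eq:multiplicity}, the integers $\tau_k(K)$ are distinct and lie in the support of $\HFKhat(K)$. They are all at least $\tau_1(K)$, so they form an $N$-sparse set.
\end{proof}

Since the filtration $I_s(K)$ respects the splitting by spin$^c$ structures, exactly $\dim\HFhat(Y,\s)$ of these distinct values are attained on $\HFhat(Y,\s)$. This justifies the statement following Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:lspace}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate. Suppose that $Y$ is not an $L$-space. Each $\HFhat(Y,\s)$ has Euler characteristic $\pm1$ \cite[Proposition 5.1]{OSproperties}, so some $\HFhat(Y,\s)$ has dimension at least three. Apply Theorem~\ref{thm:main} with $\gamma=1$. At least three of the values $\tau_k(K)$ are attained on $\HFhat(Y,\s)$, and the largest and smallest of these differ by at least $N$. As $N$ is arbitrary, (3) fails.
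\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gradings}]
Let $K$ be given by Theorem~\ref{thm:main} with $\gamma=1$. Suppose that $\tau_\alpha(K)=\tau_\beta(K)=s$. Then $\alpha$ and $\beta$ define nonzero elements in different graded summands of $I_s(K)/I_{s-1}(K)$. This is impossible, since that quotient has dimension at most one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:distance}]
Set $\sigma(K)=\tau_\ell(K)-\tau_1(K)$. By Proposition~\ref{prop:tau}, this quantity is unchanged by connected sum with a knot in $S^3$, and it changes by at most $2g'$ across a cobordism of genus $g'$. Since $\ell\geq3$, Theorem~\ref{thm:main} provides a knot $K$ homotopic to $K_0$ with $\sigma(K)\geq\sigma(K_0)+2g$. This knot has the required property.
\end{proof}

\end{document}
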